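\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\Dto}{\stackrel{\mathcal D}{\longrightarrow}}

\title{A Short Proof of the Null Limits of Self-normalized\\ Change-Point Tests in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
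\maketitle

\begin{abstract}
Wang, Zhu, Volgushev and Shao derived the limiting null distribution of a self-normalized $U$-statistic test for a change in the mean of high-dimensional data, both for independent observations and for linear processes. This article gives a short, self-contained proof of both theorems and of the two-parameter process convergence behind them. Blocking reduces the finite-dimensional convergence to the central limit theorem for i.i.d.\ real variables. Tightness follows from a maximal inequality that runs forward in the right endpoint of a subsample and backward in the left one. The same inequality carries the result over to linear processes. The argument needs no martingale central limit theorem, no chaining bound for the sequential process and no Beveridge--Nelson decomposition, and it uses only fourth moments.
\end{abstract}

\section{Introduction}

Let $Y_t=\mu_t+X_t$, $t=1,\dots,n$, be observations in $\R^p$, where the errors $X_t$ are centered and $p$ grows with $n$. The problem is to test
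\[
\mathcal H_0:\ \mu_1=\dots=\mu_n
\]
against a change in the mean at an unknown time. \citet{WZVS}, hereafter WZVS, proposed a test that combines the two-sample $U$-statistic of \citet{CQ} with the self-normalization of \citet{SZ}. Their main result is that the statistic has a pivotal limit under $\mathcal H_0$. This is their Theorem~3.4 for independent data, and their Theorem~4.4 for a trimmed statistic computed from a linear process. (Numbers refer to the arXiv version.)

Both theorems rest on the weak convergence of sums of the inner products $X_j^TX_i$, indexed by the two endpoints of a subsample. For independent data, WZVS verify the conditions of the martingale central limit theorem by cumulant expansions. They then bound the sixth moments of increments and apply a chaining lemma of \citet{KVDH}. For time series they repeat these steps for four weighted processes. They also control the remainders of a Beveridge--Nelson decomposition \citep{PS} through seven auxiliary lemmas, some of which involve products of twelve variables.

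Several later papers are closely related. \citet{ZWS} extend the test to $L_q$-norms, and \citet{WVS} treat heteroscedastic data under the same cumulant conditions up to order six. \citet{JWS} reach the limit of Theorem~3.4 for $\rho$-mixing coordinates by letting first $p$ and then $n$ diverge. \citet{DKP} prove one-parameter functional limit theorems for $U$-statistics with size-dependent kernels. \citet{WZLF} study a one-parameter quadratic CUSUM process for sub-Gaussian time series. We have not found in this literature a shorter proof of the theorems of WZVS under their own assumptions.

In this paper, we prove both theorems under weaker assumptions, by means of four observations.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item The inner products are orthogonal, so it suffices to treat a fixed number of blocks of observations. Given the earlier blocks, their inner products with the last block form a sum of i.i.d.\ terms.
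\item The subsample sum is a martingale in its right endpoint and a reverse martingale in its left endpoint. This bounds the maximum over all subsamples at once, and a union bound over strips gives the modulus of continuity.
\item A lag in a linear process only shifts the endpoints and the trimming level. The bounds in (b) therefore handle temporal dependence as well.
\item The trimmed statistic is an average of rectangular increments of one unweighted process, so no weighted processes are needed.
\end{enumerate}
The devices behind these observations are classical. Iterating Doob's inequality is the idea of \citet{Cairoli}, and the union bound over strips comes from the usual proof of Donsker's theorem \citep{Bill}. Second-moment maximal bounds over subsamples for degenerate $U$-statistics appear in \citet{BHT}. The variance computation in (a) is akin to those of \citet{Hall} and \citet{DF}, and the use of finitely many blocks parallels the fixed-$n$ limit of \citet{JWS}. Comparing a quadratic form of a linear process with one in its innovations is also familiar; see \citet{BGK}. Our contribution is to combine these devices into a proof that avoids the long computations.

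Section~\ref{sec:stat} recalls the test statistic and describes its limit. Sections~\ref{sec:ind} and~\ref{sec:ts} state the results for independent data and for time series, and Section~\ref{sec:concl} concludes. Complete proofs are in Sections~\ref{sec:pind} and~\ref{sec:pts}.

A few conventions are used throughout. We write $|x|$ for the Euclidean norm, $\|H\|$ for the spectral norm of a matrix, and $\|\cdot\|_F$ for the root of the sum of squared entries of any array. For a random variable, $\|Z\|_4=(\E Z^4)^{1/4}$. Distributions and coefficients may depend on $n$, but the constant $C$ does not. The arrow $\weak$ denotes weak convergence in $\ell^\infty([0,1]^2)$.

\section{Test statistics for high-dimensional data}\label{sec:stat}

Fix $\eta\in[0,1/6)$ and put $\tau=\floor{\eta n}$. For $l+\tau+1\le k\le m-2\tau-2$ define
\[
D(k;l,m)=\sum_{\substack{l\le j_1,j_3\le k\\ |j_1-j_3|>\tau}}\ \sum_{\substack{k+\tau<j_2,j_4\le m\\ |j_2-j_4|>\tau}}(Y_{j_1}-Y_{j_2})^T(Y_{j_3}-Y_{j_4}).
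\]
The statistic of WZVS is
\begin{equation}\label{eq:Tn}
T_n=\max_{3\tau+4\le k\le n-3\tau-4}\frac{D(k;1,n)^2}{n^{-1}\sum_{t=\tau+2}^{k-2\tau-2}D(t;1,k)^2+n^{-1}\sum_{t=k+\tau+2}^{n-2\tau-2}D(t;k+1,n)^2}.
\end{equation}
They take $\eta=0$ for independent data and $\eta>0$ for time series. For $\eta\ge1/6$ the range of $k$ would be empty for large $n$.

Let $\gamma>0$ be a scale, specified below, and define the sequential process
\begin{equation}\label{eq:Qn}
Q_n(a,b)=\frac{\sqrt2}{n\gamma}\sum_{(j/n,\,i/n)\in\Delta(a,b)}X_j^TX_i,\qquad
\Delta(a,b)=\{(s,t):a<s,\ s+\eta<t\le b\},
\end{equation}
for $a,b\in[0,1]$. The sum runs over $\floor{na}<j$ and $j+\tau<i\le\floor{nb}$.

To describe the limits, let $\W$ be the centered Gaussian process on $L^2([0,1]^2)$ with $\E\,\W(f)\W(g)=2\int fg$. Put $Q(a,b)=\W(\1_{\Delta(a,b)})$, so that
\[
\operatorname{cov}\{Q(a,b),Q(a',b')\}=(b\wedge b'-a\vee a'-\eta)_+^2 .
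\]
For $a+\eta\le r\le b-2\eta$ set
\begin{equation}\label{eq:G}
G(r;a,b)=(b-r-2\eta)^2Q(a,r)+(r-a-\eta)^2Q(r+\eta,b)-\W(\alpha\otimes\beta),
\end{equation}
where $(\alpha\otimes\beta)(s,t)=\alpha(s)\beta(t)$ and
\begin{align*}
\alpha(s)&=\{(r-\eta-s)_++(s-a-\eta)_+\}\1_{(a,r]}(s),\\
\beta(t)&=\{(b-\eta-t)_++(t-r-2\eta)_+\}\1_{(r+\eta,b]}(t).
\end{align*}
We use continuous versions of $Q$ and $G$, which are constructed in Section~\ref{sec:pii}. Finally, let
\begin{equation}\label{eq:T}
T(\eta)=\sup_{3\eta\le r\le1-3\eta}\frac{G(r;0,1)^2}{\int_\eta^{r-2\eta}G(u;0,r)^2du+\int_{r+\eta}^{1-2\eta}G(u;r,1)^2du}.
\end{equation}

\section{Theoretical properties for independent data}\label{sec:ind}

\begin{assumption}\label{ass:I}
The $X_t$ are i.i.d.\ and centered, with finite fourth moments and covariance $\Sigma$. With $\gamma=\|\Sigma\|_F$,
\begin{enumerate}[label=\textup{I.\arabic*},itemsep=1pt]
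\item\label{I1} $\tr(\Sigma^4)=o(\gamma^4)$,
\item\label{I2} $\E(X_1^TX_2)^4=O(\gamma^4)$.
\end{enumerate}
\end{assumption}

\begin{remark}[Comparison with WZVS]\label{rem:I}
Assumption~3.1 of WZVS consists of \ref{I1} and the bounds $\|\kappa_h\|_F^2\le C\gamma^h$ for $h=2,\dots,6$, where $\kappa_h$ is the array of $h$-th joint cumulants of $X_1$. The fourth moment array $\E X_1^{\otimes4}$ is the sum of $\kappa_4$ and three rearrangements of $\Sigma\otimes\Sigma$. Hence
\begin{equation}\label{eq:cum}
\E(X_1^TX_2)^4=\|\E X_1^{\otimes4}\|_F^2\le(\|\kappa_4\|_F+3\|\Sigma\|_F^2)^2,
\end{equation}
and the bound for $h=4$ alone implies \ref{I2}.
\end{remark}

\begin{theorem}\label{thm:I}
Let Assumption~\ref{ass:I} hold and let $\eta\in[0,1/6)$. Then
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $Q_n\weak Q$, and $Q_n$ is asymptotically uniformly equicontinuous in probability;
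\item under $\mathcal H_0$, $T_n\Dto T(\eta)$.
\end{enumerate}
\end{theorem}

For $\eta=0$ we have $\W(\alpha\otimes\beta)=(r-a)(b-r)\{Q(a,b)-Q(a,r)-Q(r,b)\}$, and so
\[
G(r;a,b)=(b-a)(b-r)Q(a,r)+(r-a)(b-a)Q(r,b)-(r-a)(b-r)Q(a,b).
\]
Thus (ii) contains Theorem~3.4 of WZVS, and (i) contains the process convergence theorem that opens their supplement. (They set the process to zero on subsamples of size two. This is negligible by equicontinuity.)

\section{Theoretical properties for time series}\label{sec:ts}

Now let $X_t=\sum_{u\ge0}c_u\epsilon_{t-u}$, where the $c_u$ are $p\times p$ matrices and the $\epsilon_t$ are i.i.d.\ and centered, with finite fourth moments. Put $c=\sum_uc_u$, $\Gamma=c\operatorname{cov}(\epsilon_0)c^T$ and $\gamma=\|\Gamma\|_F$.

\begin{assumption}\label{ass:L}
The following conditions hold.
\begin{enumerate}[label=\textup{L.\arabic*},itemsep=1pt]
\item\label{L1} $\tr(\Gamma^4)=o(\gamma^4)$.
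\item\label{L2} $\E(\epsilon_1^T\epsilon_2)^4=O(\gamma^4)$.
\item\label{L3} $\sum_{u\ge0}(1+u)^{1/4}\|c_u\|=O(1)$.
\item\label{L4} $n\,\E|\epsilon_0|^2\sum_{u>\tau}\|c_u\|=o(\gamma)$.
\end{enumerate}
\end{assumption}

\begin{remark}[Comparison with WZVS]\label{rem:L}
Assumption~4.1 of WZVS, where $\eta>0$, consists of \ref{L1} and four further conditions, with a fixed $\rho\in(0,1)$:
\begin{itemize}[itemsep=1pt]
\item the coordinates of $\epsilon_0$ have uniformly bounded eighth moments;
\item $\sum_{u\ge m}\|c_u\|_1$ and $\sum_{u\ge m}\|c_u\|_\infty$ are at most $C\rho^m$, where these norms are the maximal absolute column and row sums;
\item $p^6\rho^\tau=O(\gamma^6)$;
\item for $h=2,\dots,6$, the absolute values of the $h$-th joint cumulants of $\epsilon_0$ sum to at most $C\gamma^h$.
\end{itemize}
By the first condition the cumulants are bounded, so by the last their squares also sum to at most $C\gamma^h$. Then \eqref{eq:cum}, applied to $\epsilon_t$, gives \ref{L2}. Next, $\|c_u\|^2\le\|c_u\|_1\|c_u\|_\infty\le C\rho^{2u}$ gives \ref{L3}. Finally, the left side of \ref{L4} is at most $Cnp\rho^\tau\le Cn\rho^{5\tau/6}\gamma=o(\gamma)$.
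\end{remark}

\begin{theorem}\label{thm:L}
Let Assumption~\ref{ass:L} hold and let $\eta\in[0,1/6)$. Then $Q_n\weak Q$, and under $\mathcal H_0$, $T_n\Dto T(\eta)$.
\end{theorem}

\begin{remark}[Form of the limit]
Theorem~\ref{thm:L} contains Theorem~4.4 of WZVS. Their processes $V_1,\dots,V_4$ can be realized as $\W(w\1_{\Delta(a,b)})$ with $w=1,s,t,st$, and their $U_1,\dots,U_4$ are the corresponding rectangular increments. Multiplying out $\alpha(s)\beta(t)$ in \eqref{eq:G} produces their sixteen $U$-terms. For example, $-(r-\eta-s)(b-\eta-t)$ on $(a,r-\eta]\times(r+\eta,b-\eta]$ gives
\[
-(r-\eta)(b-\eta)U_1+(b-\eta)U_2+(r-\eta)U_3-U_4 .
\]
The arXiv statement of Theorem~4.4 prints the twelve terms in $U_2,U_3,U_4$ with the opposite sign. This is a misprint, since the finite-sample expansion in their proof has the signs found here.
\end{remark}

\section{Summary and conclusion}\label{sec:concl}

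The null limits of WZVS follow from one maximal inequality and one application of the ordinary central limit theorem. The conditions on fifth and sixth cumulants can be dropped. For time series, eighth moments can be replaced by fourth moments, and geometric decay of the coefficients by \ref{L3} and \ref{L4}. We have not revisited the results of WZVS on power and on multiple change points. The treatment of dependence uses linearity, and we do not know whether a comparably short argument covers nonlinear processes.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Proofs for independent data}\label{sec:pind}

All assumptions are invariant under rescaling of the errors, so we take $\gamma=1$ from now on. We use the following textbook facts.
\begin{enumerate}[label=\textup{F\arabic*},itemsep=1pt]
\item\label{F1} A nonnegative submartingale satisfies $\|\max_{m\le n}M_m\|_4\le\frac43\|M_n\|_4$. Martingale differences $\zeta_i$ satisfy $\|\max_m|\sum_{i\le m}\zeta_i|\|_4^2\le C\sum_i\|\zeta_i\|_4^2$. These are the inequalities of Doob and Burkholder \citep[Theorems 2.2 and 2.10]{HH}, combined with Minkowski's inequality.
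\item\label{F2} Finite-dimensional convergence to a continuous process and asymptotic uniform equicontinuity in probability imply weak convergence \citep[Theorems 1.5.4 and 1.5.7]{VW}.
\item\label{F3} Let $Q_n\weak Q$, with $Q$ continuous. Suppose that $\Phi_n(q_n)\to\Phi(q)$ whenever $q_n\to q$ uniformly and $q$ lies in a set that contains $Q$ almost surely. Then $\Phi_n(Q_n)\Dto\Phi(Q)$ \citep[Theorem 1.11.1]{VW}.
\item\label{F4} A centered Gaussian process on a cube, with $\E\{Q(x)-Q(y)\}^2\le C|x-y|$, has a version that is H\"older continuous of every order below $1/2$ \citep[Theorem I.2.1]{RY}.
\end{enumerate}
The argument rests on two lemmas, proved in Sections~\ref{sec:pmax} and~\ref{sec:pclt}.

\begin{lemma}\label{lem:max}
Let $\epsilon_1,\dots,\epsilon_n$ be i.i.d.\ centered random vectors, let $H$ be a matrix, and suppose that $K=\|\epsilon_1^TH\epsilon_2\|_4$ is finite. For real weights $w=(w_{ji})_{j<i}$ and $0\le k,m\le n$, put $M(k,m)=\sum_{k<j<i\le m}w_{ji}\,\epsilon_j^TH\epsilon_i$. Then, with a universal constant $C$,
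\begin{equation}\label{eq:max}
\Big\|\max_{k,m}|M(k,m)|\Big\|_4\le CK\|w\|_F .
\end{equation}
If all $|w_{ji}|\le1$, then for every integer $1\le d\le n$,
\begin{equation}\label{eq:mod}
\Big\|\max_{|k-k'|\le d,\ |m-m'|\le d}|M(k,m)-M(k',m')|\Big\|_4\le CKn^{3/4}d^{1/4}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:clt}
Let Assumption~\ref{ass:I} hold and fix an integer $L\ge1$. Let $I_1,\dots,I_L$ be disjoint index sets of common size $N\to\infty$, and put $Z_\nu=N^{-1/2}\sum_{i\in I_\nu}X_i$. Then $(Z_\lambda^TZ_\nu)_{\lambda<\nu}$ converges in distribution to a vector of independent standard normal variables.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:I}(i)}

Apply \eqref{eq:mod} with $\epsilon_i=X_i$, $H=I_p$, $w_{ji}=\1\{i-j>\tau\}$ and $d=\lceil n\delta\rceil$. By \ref{I2}, for $0<\delta\le1$,
\[
\Big\|\sup_{|a-a'|\le\delta,\ |b-b'|\le\delta}|Q_n(a,b)-Q_n(a',b')|\Big\|_4\le C(\delta+1/n)^{1/4}.
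\]
This proves equicontinuity. By \ref{F2}, it remains to identify the finite-dimensional limits.

Fix $L$, let $n\ge L^2$, and put $N=\floor{n/L}$ and $I_\nu=\{(\nu-1)N+1,\dots,\nu N\}$. Define
\[
Q_{n,L}(a,b)=\frac{\sqrt2\,N}{n}\sum_{(\lambda/L,\,\nu/L)\in\Delta(a,b)}Z_\lambda^TZ_\nu .
\]
Both $Q_n(a,b)$ and $Q_{n,L}(a,b)$ equal $\sqrt2/n$ times a sum of $X_j^TX_i$ over a set of pairs $j<i$. If $j\in I_\lambda$, then $|j/n-\lambda/L|\le2/L$. So if a pair belongs to just one of the two sets, then either $i>LN$, or $(j/n,i/n)$ lies within $4/L$ of one of the lines $s=a$, $t=b$, $t-s=\eta$. There are at most $Cn^2/L$ such pairs. The variables $X_j^TX_i$, $j<i$, are orthonormal, whence
\begin{equation}\label{eq:approx}
\E\{Q_n(a,b)-Q_{n,L}(a,b)\}^2\le C/L .
\end{equation}
By Lemma~\ref{lem:clt}, as $n\to\infty$ the finite-dimensional distributions of $Q_{n,L}$ converge to centered Gaussian laws with covariances
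\[
2L^{-2}\,\#\{(\lambda,\nu):(\lambda/L,\nu/L)\in\Delta(a,b)\cap\Delta(a',b')\}.
\]
As $L\to\infty$, this tends to twice the area of the intersection, which is the covariance of $Q$. The bound \eqref{eq:approx} is uniform in $n\ge L^2$, so the finite-dimensional distributions of $Q_n$ converge to those of $Q$. \qed

\subsection{Proof of Theorem~\ref{thm:I}(ii)}\label{sec:pii}

This subsection uses only $\mathcal H_0$ and the convergence $Q_n\weak Q$. For a function $q$ on $[0,1]^2$ and a rectangle $R=(a_1,a_2]\times(b_1,b_2]$, write
\[
q[R]=q(a_1,b_2)-q(a_1,b_1)-q(a_2,b_2)+q(a_2,b_1),
\]
and extend this additively to disjoint unions of rectangles. If $R\subset\{t-s>\eta\}$, then $Q[R]=\W(\1_R)$.

\medskip\noindent\textbf{Step 1: The statistic as a functional of $Q_n$.}
Let $\cA=\{l,\dots,k\}$ and $\cB=\{k+\tau+1,\dots,m\}$. Put $\cA_x=\{j\in\cA:|j-x|>\tau\}$ and
\[
N_\cA=\sum_{x\in\cA}\#\cA_x=(\#\cA-\tau)(\#\cA-\tau-1),
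\]
and define $\cB_y$ and $N_\cB$ in the same way. Under $\mathcal H_0$ we may replace $Y$ by $X$ in $D$. Expand the inner product. The two cross terms have equal sums, and in $X_{j_1}^TX_{j_4}$ we hold $x=j_3$ and $y=j_2$ fixed. Identifying an index $j$ with the interval $((j-1)/n,j/n]$, we get
\begin{equation}\label{eq:D}
\frac{D(k;l,m)}{\sqrt2\,n^3}=\frac{N_\cB}{n^2}Q_n\Big(\frac{l-1}n,\frac kn\Big)+\frac{N_\cA}{n^2}Q_n\Big(\frac{k+\tau}n,\frac mn\Big)-\frac1{n^2}\sum_{x\in\cA}\sum_{y\in\cB}Q_n[\cA_x\times\cB_y].
\end{equation}
For the continuous analogue let $A=(a,r]$, $B=(r+\eta,b]$, $A_x=A\setminus(x-\eta,x+\eta]$ and $B_y=B\setminus(y-\eta,y+\eta]$. For continuous $q$ define
\[
\Psi q(r;a,b)=(b-r-2\eta)^2q(a,r)+(r-a-\eta)^2q(r+\eta,b)-\int_A\int_Bq[A_x\times B_y]\,dy\,dx .
\]
Each of $A_x$ and $B_y$ consists of at most two intervals, whose endpoints are Lipschitz functions of $(x,y,r,a,b)$. So $\Psi q$ is continuous, and it inherits any H\"older exponent of $q$.

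Since $\E\{Q(a,b)-Q(a',b')\}^2\le2(|a-a'|+|b-b'|)$, we may take $Q$ as in \ref{F4}. We have $\int_A\1_{A_x}dx=\alpha$ and $\int_B\1_{B_y}dy=\beta$, and the bounded linear map $\W$ commutes with these integrals. Hence $\Psi Q$ is a version of $G$ that is H\"older continuous of every order below $1/2$.

Now let $q_n\to q$ uniformly, with $q$ continuous. With $q_n$ in place of $Q_n$, the right side of \eqref{eq:D} is a Riemann sum for $\Psi q(k/n;l/n,m/n)$, and the error tends to zero uniformly in $k,l,m$. By \eqref{eq:D} we can write \eqref{eq:Tn} as $T_n=\Phi_n(Q_n)$. Let $\Phi(q)$ be \eqref{eq:T} with $\Psi q$ in place of $G$. The numerator and denominator in $\Phi_n(q_n)$ approach those in $\Phi(q)$, uniformly in $r=k/n$. Therefore $\Phi_n(q_n)\to\Phi(q)$, provided the continuous denominator in $\Phi(q)$ has no zero in $[3\eta,1-3\eta]$. By \ref{F3}, it remains to show that this holds almost surely for $q=Q$.

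\medskip\noindent\textbf{Step 2: The self-normalizer has no zero.}
Fix $a$, $b$ and points $a+\eta<u_1<u_2<u_3<b-2\eta$, and put $u_4=b$. By \eqref{eq:G}, $G(u_i;a,b)=\W(g_i)$, where $g_i$ is a positive constant on $\Delta(a,u_i)$ and is nonpositive on $\{s\le u_i<t\}$. Both sets meet $\Delta(a,u_{i+1})$ in positive area. On that triangle $g_i$ is therefore not a.e.\ constant, whereas every $g_{i'}$ with $i'>i$ is constant. So $g_1,g_2,g_3$ are linearly independent.

Choose $u_1<u_2<u_3$ in $(\eta,1/2-2\eta)$ and consider $\mathbf G(r)=(G(u_i;0,r))_{i\le3}$ for $r\in[1/2,1-3\eta]$. Its covariance matrix is nonsingular and continuous in $r$, so its density is bounded uniformly in $r$. If the denominator in \eqref{eq:T} vanishes at such an $r$, then $\mathbf G(r)=0$. By H\"older continuity, for all large $m$ some multiple $r'$ of $1/m$ in the same interval then has $|\mathbf G(r')|\le m^{-2/5}$. For a given $m$, the last event has probability at most $Cm\cdot m^{-6/5}$, which tends to zero. So almost surely there is no zero in $[1/2,1-3\eta]$. For $r\in[3\eta,1/2]$, apply the same argument to $G(u_i;r,1)$ with $u_i\in(1/2+\eta,1-2\eta)$. \qed

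\subsection{Proof of Lemma~\ref{lem:max}}\label{sec:pmax}

For each $k$, $M(k,m)$ is a martingale in $m$ with respect to $\sigma(\epsilon_1,\dots,\epsilon_m)$. Hence $\max_k|M(k,m)|$ is a submartingale in $m$, and \ref{F1} gives
\[
\Big\|\max_{k,m}|M(k,m)|\Big\|_4\le\frac43\Big\|\max_k|M(k,n)|\Big\|_4 .
\]
Now $M(k,n)=\sum_{j>k}\zeta_j$, where $\zeta_j=\sum_{i>j}w_{ji}\epsilon_j^TH\epsilon_i$. Taken in decreasing order of $j$, the $\zeta_j$ are martingale differences with respect to $\sigma(\epsilon_j,\dots,\epsilon_n)$. Each $\zeta_j$ is itself a sum of martingale differences in $i$. Two more applications of \ref{F1} yield
\[
\Big\|\max_k|M(k,n)|\Big\|_4^2\le C\sum_j\|\zeta_j\|_4^2\le CK^2\sum_{j<i}w_{ji}^2,
\]
which proves \eqref{eq:max}.

For \eqref{eq:mod}, consider the intervals $J=(\ell d,(\ell+2)d]$ with integer $0\le\ell<n/d$. There are at most $2n/d$ of them, and any $d$ or fewer consecutive indices lie in one of them. Let $M_J$ be $M$ with the weights $w_{ji}\1\{j\in J\text{ or }i\in J\}$. At most $2dn$ of these weights are nonzero. Moving $k$ or $m$ by at most $d$ adds or removes only pairs with an index in a single $J$, so it changes $M$ and that $M_J$ by the same amount. Moving the two endpoints in turn, we see that the maximum in \eqref{eq:mod} is at most $4\max_J\max_{k,m}|M_J(k,m)|$. By \eqref{eq:max}, its fourth moment is at most
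\[
C\sum_JK^4(dn)^2\le CK^4n^3d. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:clt}}\label{sec:pclt}

We use induction on $L$, the case $L=1$ being empty. Let $\cF$ be the $\sigma$-field generated by the first $L-1$ blocks. Fix $\theta\in\R^{L-1}$ and write $V=\sum_{\lambda<L}\theta_\lambda Z_\lambda=\sum_jv_jX_j$. Then $\sum v_j^2=|\theta|^2$ and $\sum v_j^4\le|\theta|^4/N$.

Given $\cF$, the variables $V^TX_i$, $i\in I_L$, are i.i.d.\ and centered. Denote their conditional fourth moment by $m_4$. Since $V^TX_i$ is a sum of martingale differences in $j$, \ref{F1} and \ref{I2} give $\E m_4\le C|\theta|^4$. Their conditional variance $m_2=V^T\Sigma V$ satisfies
\[
m_2-|\theta|^2=\sum_jv_j^2(X_j^T\Sigma X_j-1)+2\sum_{j<j'}v_jv_{j'}X_j^T\Sigma X_{j'} .
\]
The first sum has independent centered terms. Moreover $X_1^T\Sigma X_1=\E\{(X_1^TX_2)^2\mid X_1\}$ has second moment at most $\E(X_1^TX_2)^4\le C$. So this sum has variance $O(1/N)$. The second sum has orthogonal terms, and its second moment is at most $2|\theta|^4\tr(\Sigma^4)=o(1)$. Thus $m_2\to|\theta|^2$ in probability, and Taylor's formula gives
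\[
\E\big(e^{\mathrm iV^TZ_L}\mid\cF\big)=\Big\{1-\frac{m_2}{2N}+O\big(m_4^{3/4}N^{-3/2}\big)\Big\}^N\longrightarrow e^{-|\theta|^2/2}
\]
in probability. By boundedness the convergence also holds in $L^1$. The products $Z_\lambda^TZ_\nu$ with $\lambda<\nu<L$ are $\cF$-measurable. Hence the joint characteristic function factorizes in the limit, and the induction hypothesis completes the proof. \qed

\section{Proof of Theorem~\ref{thm:L}}\label{sec:pts}

Again take $\gamma=1$. With $\Lambda=\E\epsilon_0^{\otimes4}$, every matrix $H$ satisfies
\begin{equation}\label{eq:tensor}
\E(\epsilon_1^TH\epsilon_2)^4=\langle\Lambda,H^{\otimes4}\Lambda\rangle\le\|H\|^4\|\Lambda\|_F^2=\|H\|^4\,\E(\epsilon_1^T\epsilon_2)^4\le C\|H\|^4 .
\end{equation}
Taking $H=c^Tc$ and using \ref{L1} and \ref{L3}, we see that the i.i.d.\ vectors $c\epsilon_t$ satisfy Assumption~\ref{ass:I} with $\Sigma=\Gamma$. Let $Q_n^\circ$ be the process \eqref{eq:Qn} built from them. Then $Q_n^\circ\weak Q$ by Theorem~\ref{thm:I}(i). In view of Section~\ref{sec:pii}, it suffices to prove that $\E\sup|Q_n-Q_n^\circ|\to0$.

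Expanding both factors of each inner product gives $\sup|Q_n-Q_n^\circ|\le\sqrt2\,n^{-1}\sum_{u,v\ge0}R_{uv}$, where
\[
R_{uv}=\max_{0\le k,m\le n}\Big|\sum_{k<j,\ j+\tau<i\le m}\big(\epsilon_{j-u}^Tc_u^Tc_v\epsilon_{i-v}-\epsilon_j^Tc_u^Tc_v\epsilon_i\big)\Big| .
\]
The trivial bound $\E R_{uv}\le n^2\|c_u\|\|c_v\|\,\E|\epsilon_0|^2$, together with \ref{L3} and \ref{L4}, shows that the terms with $u\vee v>\tau$ have total expectation $o(n)$.

Now let $u,v\le\tau$. For integers $\sigma\ge0$ and $-n\le k,m\le n$ put
\[
M_\sigma(k,m)=\sum_{k<j,\ j+\sigma<i\le m}\epsilon_j^Tc_u^Tc_v\epsilon_i .
\]
Take $\sigma=\tau+u-v$, which is nonnegative. After a shift of indices, the sum inside $R_{uv}$ equals
\[
\{M_\sigma(k-u,m-v)-M_\sigma(k,m)\}+\{M_\sigma(k,m)-M_\tau(k,m)\}.
\]
We apply Lemma~\ref{lem:max} to $\epsilon_{1-n},\dots,\epsilon_n$, where $K\le C\|c_u\|\|c_v\|$ by \eqref{eq:tensor}. The first difference is bounded by \eqref{eq:mod} with $d=u+v$; it vanishes if $d=0$. The second has weights in $\{0,\pm1\}$, at most $2n(u+v)$ of them nonzero, and is bounded by \eqref{eq:max}. Since $u+v\le n$,
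\[
\E R_{uv}\le C\|c_u\|\|c_v\|\big[n^{3/4}(u+v)^{1/4}+\{n(u+v)\}^{1/2}\big]\le Cn^{3/4}(u+v)^{1/4}\|c_u\|\|c_v\| .
\]
By \ref{L3} these bounds sum to $O(n^{3/4})$. Hence $\E\sup|Q_n-Q_n^\circ|=O(n^{-1/4})+o(1)$, as required. \qed

\end{document}
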